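\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath, amsthm, amssymb, stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\del}{\overline{\partial}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\nn}[1]{\llbracket #1 \rrbracket}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
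\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Adiabatic limits of non-abelian vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vortex equations on a closed Riemann surface for any compact connected Lie group and any unitary representation. In the adiabatic limit, every $L^2$--bounded sequence of solutions is shown to have a subsequence converging in $C^\infty$ outside a finite set of bounded cardinality. The moment map need not be proper and the stabilisers need not be finite. This extends a theorem of Doan for the group $\U(1)$. It follows from a uniform bound for the curvature by the inverse square of the distance to finitely many points.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{vortex equations} couple a connection on a Riemann surface to a holomorphic section through a moment map. They contain a length scale $\epsilon$, and in the \emph{adiabatic limit} $\epsilon \to 0$ the curvature equation degenerates to an algebraic constraint. For the structure group $\U(1)$, Doan \cite{doan} proved that solutions nevertheless converge smoothly outside a finite set. We prove this for all compact connected groups, and we bound both the number of exceptional points and the growth of the curvature near them.

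Let $\Sigma$ be a closed connected Riemann surface with a K\"ahler metric, $K$ a compact connected Lie group with an invariant inner product on its Lie algebra $\mathfrak{k}$, and $P \to \Sigma$ a principal $K$--bundle. Choose unitary representations $V_1, \ldots, V_J$ of $K$ and Hermitian bundles $E_1, \ldots, E_J$ with unitary connections, collectively denoted by $B$. The bundle $\bigoplus_j E_j \otimes (P \times_K V_j)$ has typical fibre $V = \bigoplus_j \C^{\operatorname{rank} E_j} \otimes V_j$, on which the moment map is
\[ \mu \colon V \to i\mathfrak{k}, \qquad \ip{\mu(v)}{s} = \ip{v}{sv}. \]
Let $\fz \subset i \mathfrak{k}$ be the space of central elements. Given $\epsilon > 0$ and $\tau \in \fz$, we consider the following equations for a connection $A$ on $P$ and a section $\varphi$ of this bundle:
\begin{equation}\label{eqn:vortex}
\left\{
\begin{array}{l}
\del_{A \otimes B} \varphi = 0, \\
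\epsilon^2 i \Lambda F_A + \mu(\varphi) = \tau.
\end{array} \right.
\end{equation}
The standard action of $\U(1)$ on $\C$ gives the classical vortices, whose adiabatic limit was described by Hong, Jost, and Struwe \cite{hjs}. General actions of $\U(1)$ give, up to the sign of $\tau$, the equations of \cite[Theorem 1.1]{doan}. Our main result generalises that theorem.

\begin{thm}\label{thm:main}
Fix $\tau \in \fz$ and $R > 0$. There is an integer $n_0$ with the following property. Suppose that $(A_i, \varphi_i, \epsilon_i)$ solve \eqref{eqn:vortex}, with $\epsilon_i \to 0$ and $\| \varphi_i \|_{L^2} \leq R$. Then for some set $D \subset \Sigma$ of at most $n_0$ points, a subsequence of $(A_i, \varphi_i)$ converges in $C^\infty_{\loc}(\Sigma \setminus D)$ modulo gauge transformations over $\Sigma \setminus D$. The limit satisfies $\del_{A \otimes B} \varphi = 0$ and $\mu(\varphi) = \tau$.
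\end{thm}

We deduce this from an estimate for individual solutions, which goes beyond \cite{doan} also when $K = \U(1)$.

\begin{thm}\label{thm:estimate}
Fix $\tau \in \fz$ and $R > 0$. There are constants $n_0, C_0, C_1, \ldots$ with the following property. Let $0 < \epsilon \leq 1$ and let $\tau' \in \fz$ satisfy $|\tau' - \tau| \leq R \epsilon^2$. If $(A, \varphi)$ solves \eqref{eqn:vortex} with $\tau'$ in place of $\tau$, and $\| \varphi \|_{L^2} \leq R$, then there is a non-empty set $D$ of at most $n_0$ points such that for all $k \geq 0$ and $x \notin D$,
\begin{equation}\label{eqn:estimate}
| \nabla^k F_A(x) | \leq \frac{C_k}{\dist(x,D)^{k+2}}, \qquad | \nabla^k \varphi(x) | \leq \frac{C_k}{\dist(x,D)^{k}}.
\end{equation}
\end{thm}

\begin{rem}
The exponent $2$ is optimal, since a classical vortex of positive degree has curvature of order $\epsilon^{-2}$ on a disc of radius comparable to $\epsilon$. Two matters discussed in \cite{doan} for $\U(1)$ are not treated here: the convergence of $F_{A_i}$ as measures, and parameters $\tau_i$ approaching $\tau$ more slowly than $\epsilon_i^2$.
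\end{rem}

\subsection*{Hitchin's equations and Seiberg--Witten theory}
Allowing $\tau'$ to vary lets us treat fixed $\epsilon$ with no bound on $\varphi$ at all.

\begin{thm}\label{thm:ends}
Fix $\epsilon = 1$ and $\tau \in \fz$. The curvature bounds in \eqref{eqn:estimate} hold for every solution of \eqref{eqn:vortex}, with $n_0$ and $C_k$ independent of the solution. If $(A_i, \varphi_i)$ are solutions with $\| \varphi_i \|_{L^2} \to \infty$, then a subsequence of $(A_i, \varphi_i / \| \varphi_i \|_{L^2})$ converges as in Theorem \ref{thm:main}, and the limit satisfies $\del_{A \otimes B} \varphi = 0$, $\mu(\varphi) = 0$, and $\| \varphi \|_{L^2} = 1$.
\end{thm}

The complexified adjoint representation, twisted by the canonical bundle, yields Hitchin's equations. Their limits were studied in \cite{mazzeo, mochizuki, ms, he} when the limiting Higgs field has generically distinct eigenvalues, and Sagman and Smillie \cite{ss} obtained local estimates without that assumption. These works use the spectral decomposition of the Higgs field, and where they apply they give finer information than Theorem \ref{thm:ends}. Our theorem covers every sequence of solutions for every $K$.

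Theorem \ref{thm:ends} also applies to two-dimensional reductions of generalised Seiberg--Witten equations, which consist of \eqref{eqn:vortex} and a homogeneous algebraic condition on $\varphi$. Examples are the reductions of the ADHM$_{r,k}$ equations of Doan and Walpuski \cite{dw}, for all $r$ and $k$. In dimension three, weak compactness was proved for $k=1$ by Haydys and Walpuski \cite{hw}, and for $(r,k) = (1,2)$ by Walpuski and Zhang \cite{wz}. Parker \cite{parker} established smooth convergence for two spinors and for flat $\mathrm{SL}(2,\C)$--connections.

\subsection*{Symplectic vortex equations}
The compactness theorems of Gaio and Salamon \cite{gs} and of Ziltener \cite{ziltener} allow non-linear targets, but require that $\mu$ be proper and that $K$ act freely on $\mu^{-1}(\tau)$. Doan removed properness for linear circle actions with non-zero weights, where every non-zero vector still has a finite stabiliser. For larger groups a non-zero limit may lie entirely in a singular stratum of $\mu^{-1}(\tau)/K$. Part of the curvature is then governed by components of $\varphi_i$ which disappear in the limit, possibly at several different rates. This is the main difficulty in Theorem \ref{thm:main}.

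\subsection*{Outline of the proof}
Two ideas come from \cite{doan}: holomorphic data should locate $D$, and estimates should be proved for a complex gauge transformation solving an equation of Kazdan--Warner type. In our setting this equation is a system, whose zeroth order term has eigenvalues of very different sizes. In section \ref{sec:apriori} we introduce norms, depending on $\varphi$, in which the system has uniform regularity. They rest on an inequality for the moment map, Lemma \ref{lem:quadratic}. For tori this inequality is a variant of the bound for weighted projections of Stewart and Todd \cite{stewart, todd}.

In section \ref{sec:proofs} we define $D$ using invariants of the minors of the map $s \mapsto s\varphi$. If \eqref{eqn:estimate} fails, the usual rescaling argument produces a connection over $\C$ together with one holomorphic section for each size of eigenvalue. A Liouville theorem shows that these sections are parallel, one after another, and this leads to a contradiction. The decomposition by sizes is modelled on repeated use of Luna's slice theorem \cite{luna} and on the grouping of eigenvalues in Simpson's main estimate \cite{simpson}, although neither result is used.

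\section{Background and notation}\label{sec:background}

Let $G$ be the complexification of $K$, $\fg$ its Lie algebra, $n = \dim_{\C} \fg$, and $G' = [G,G]$. Put $\fp = i \mathfrak{k}$ and let $s \mapsto s^*$ be the antilinear involution of $\fg$ fixing $\fp$. Hermitian products are antilinear in the second argument. The component of $\varphi$ in the fixed subspace $V^K$ is a holomorphic section of a fixed bundle and does not contribute to $\mu$. We therefore assume that $V^K = 0$.

Throughout, $\xi = i \Lambda F_A$ and $\Delta = d^*d$. A holomorphic section satisfies the Weitzenb\"ock formula
\begin{equation}\label{eqn:weitzenbock}
\tfrac12 \Delta |\varphi|^2 + |\nabla \varphi|^2 = \ip{\xi}{\mu(\varphi)} + \ip{i \Lambda F_B \varphi}{\varphi}.
\end{equation}
Complex gauge transformations act by $\del_{g(A)} = g \del_A g^{-1}$ and $\varphi \mapsto g \varphi$. With $h = g^*g$ we have $g^{-1} F_{g(A)} g = F_A + \del_A (h^{-1} \partial_A h)$. Hence, in a trivialisation and for $s$ with values in $\fp$,
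\begin{equation}\label{eqn:curvature}
i \Lambda F_{e^s(A)} = \Theta(s) \Delta s + \mathcal{R}(x,s,ds), \qquad \Theta(s) = \frac{\sinh (\ad s)}{\ad s}.
\end{equation}
Here $\Theta(s) \geq 1$ is a symmetric operator on $\fp$. The term $\mathcal{R}$ is at most quadratic in $ds$ and depends smoothly on $s$, the metric, and the first jet of $A$.

We use three standard facts about a reductive group $G$ acting on an affine variety \cite{mfk, birkes, kn}.
\begin{itemize}
\item[(G1)] The ring of invariants is finitely generated and separates closed orbits. Invariant regular functions on a closed invariant subvariety extend to invariant regular functions.
\item[(G2)] If $Gv$ is not closed, then for some $s \in \fp$ the limit of $e^{ts}v$ as $t \to +\infty$ exists and lies outside $Gv$.
\item[(G3)] In a unitary representation of $K$, if $\mu(v) = 0$, then $Gv$ is closed.
\end{itemize}
Let $f_l$ be homogeneous generators of $\C[V]^G$ of positive degree. By (G1) and (G3), the only common zero of $\mu$ and the $f_l$ is the origin. Homogeneity gives
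\begin{equation}\label{eqn:proper}
|v|^2 \leq C \Big( |\mu(v)| + \sum_l |f_l(v)|^{2/\deg f_l} \Big).
\end{equation}

A polynomial $q$ on a representation $W$ is a \emph{semi-invariant of weight} $\chi \in \fz$ if $q(e^s w) = e^{\ip{s}{\chi}} q(w)$ for all $s \in \fg$. We write $W_q = \{ q \neq 0 \}$. The ring $\C[W]^{G'}$ is generated by finitely many semi-invariants. If $w$ is a holomorphic section of the bundle associated with $W$, then $q(w)$ is a holomorphic section of a line bundle, and away from its zeroes
\begin{equation}\label{eqn:log}
\Delta \log |q(w)| = \ip{\xi}{\chi}.
\end{equation}
The next lemma is a form of the Kempf--Ness theorem. We include the proof because $\tau$ need not be rational.

\begin{lem}\label{lem:kn}
Suppose that $\mu(v) = \tau \in \fz$. There are finitely many semi-invariants $q_l$ with $q_l(v) \neq 0$, of weights $\chi_l$, and numbers $c_l > 0$ such that $\tau = \sum c_l \chi_l$. Set $p = \prod q_l$ and
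\[ \Phi(w) = \tfrac12 |w|^2 - \sum c_l \log |q_l(w)| \qquad \text{for } w \in V_p. \]
The sublevel sets of $\Phi$ are compact. Every $v' \in V_p \cap \mu^{-1}(\tau)$ minimises $\Phi$ on $Gv'$, and this orbit is closed in $V_p$.
\end{lem}

\begin{proof}
For $v' \in \mu^{-1}(\tau)$ and $s \in \fp$, the function
\begin{equation}\label{eqn:convex}
t \mapsto \tfrac12 |e^{ts} v'|^2 - t \ip{\tau}{s}
\end{equation}
has a critical point at $0$ and second derivative $2|s e^{ts} v'|^2$.

Let $q_l$ be those semi-invariant generators of $\C[V]^{G'}$ which do not vanish at $v$. Suppose that $\zeta \in \fz$ and $\ip{\zeta}{\chi_l} \leq 0$ for all $l$. The $G'$--invariants of $e^{t\zeta} v$ are then bounded for $t \geq 0$. Apply \eqref{eqn:proper} for $G'$ to a shortest vector in the closure of $G' e^{t \zeta} v$; such a vector is a zero of the moment map of $K \cap G'$. We find that $\inf \{ |e^{s + t\zeta} v| : s \in \fp \cap [\fg,\fg] \}$ is bounded for $t \geq 0$. Convexity gives $\frac12 |e^{s+t\zeta} v|^2 \geq t \ip{\tau}{\zeta}$, so $\ip{\tau}{\zeta} \leq 0$. By Farkas' lemma, $\tau = \sum c_l \chi_l$ with $c_l \geq 0$. Discard the terms with $c_l = 0$.

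On a sublevel set of $\Phi$, the norm $|w|$ is bounded above, and hence each $|q_l|$ is bounded away from zero. Up to a constant, \eqref{eqn:convex} equals $\Phi(e^{ts}v')$, so $v'$ is a minimum. Finally, if $e^{ts}v'$ converges in $V_p$, then \eqref{eqn:convex} is bounded and therefore constant for $t \geq 0$. Thus $sv' = 0$, and the orbit is closed by (G2).
\end{proof}

Call a holomorphic section $w$ over $\C$ \emph{rigid} if, for every $\chi$, the sections $q(w)$ with $q$ of weight $\chi$ are all constant multiples of one nowhere vanishing section. Suppose that $w$ is rigid and $p$ is a semi-invariant with $p(w) \not\equiv 0$. Then $w$ takes values in $W_p$. Every $G$--invariant regular function on $W_p$ has the form $q/p^e$, and so is constant along $w$.

\begin{lem}\label{lem:liouville}
Let $A$ be a $K$--connection over the Euclidean plane $\C$ with bounded curvature. Let $v$ be a holomorphic section of the bundle associated with $V$ such that
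\[ \kappa \xi + \mu(v) = \tau \]
for constants $\kappa \geq 0$ and $\tau \in \fz$. Assume that all $G$--invariant polynomials are constant along $v$. If $\tau \neq 0$, assume also that $v$ is rigid and $\mu(v) \to \tau$ at infinity. Then $\nabla v = 0$ and $\kappa \xi = 0$.
\end{lem}

\begin{proof}
By \eqref{eqn:proper}, $v$ is bounded. If $\tau = 0$, set $\Phi = \frac12 |\cdot|^2$.

If $\tau \neq 0$, let $v_\infty$ be a limit point of $v$ at infinity in a unitary trivialisation, and apply Lemma \ref{lem:kn} to $v_\infty$. By rigidity, $v$ takes values in $V_p$, and any other limit point $v' \in V_p$ has the same invariants as $v_\infty$. Both orbits are closed in $V_p$, so they coincide and $\Phi(v') = \Phi(v_\infty)$. As the sublevel sets are compact, $\Phi(v)$ omits the value $\Phi(v_\infty) + 1$ outside some disc. The complement of the disc is connected, so $\Phi(v)$ is bounded above.

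In both cases \eqref{eqn:weitzenbock} and \eqref{eqn:log} give
\[ - \Delta \Phi(v) = |\nabla v|^2 + \kappa |\xi|^2. \]
A subharmonic function on $\C$ which is bounded above is constant.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

For $v \in V$ define a symmetric operator $M = M_v$ on $\fp$ by
\[ \ip{Ms}{s'} = \ip{s}{s'} + \re \ip{sv}{s'v}, \]
and extend it complex linearly to $\fg$. Let $e_1, \ldots, e_n \in \fp$ be an orthonormal eigenbasis, with eigenvalues $\lambda_1^2 \geq \cdots \geq \lambda_n^2 \geq 1$. For $s, \eta \in \fg$ and $w \in V$ define the norms
\begin{gather*}
\| s \|_v^2 = \ip{Ms}{s} = |s|^2 + \tfrac12 \left( |sv|^2 + |s^* v|^2 \right), \\
\nn{w}_v = \sup_{s \neq 0} \frac{|sw|}{\| s \|_v}, \qquad \nn{\eta}_v = |\eta| + \sup_{s \neq 0} \frac{\| [\eta, s] \|_v}{\| s \|_v}.
\end{gather*}
We drop the subscript when $v$ is fixed. For $V$--valued tensors we also take the supremum over unit tangent vectors. The purpose of this section is to prove the following estimate, which involves no bound on $|\varphi|$ or $|\tau|$.

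\begin{prop}\label{prop:bounds}
Equip the unit disc $\DD$ with a conformal metric and auxiliary connections $B$ from a $C^\infty$--compact family, and let $Q > 0$. There are constants $C_0, C_1, \ldots$ such that if $(A,\varphi)$ solves \eqref{eqn:vortex} on $\DD$ with $\epsilon = 1$ and any $\tau \in \fz$, and
\begin{equation}\label{eqn:hypothesis}
|\xi| + \nn{\xi \varphi}_\varphi + \nn{\nabla \varphi}_\varphi \leq Q \qquad \text{on } \DD,
\end{equation}
then $|\nabla^k \xi| + \nn{\nabla^k \varphi}_\varphi \leq C_k$ at the origin for all $k \geq 0$.
\end{prop}

In this section $C$ never depends on $v$ or $\tau$. The identity $s \eta w = \eta s w - [\eta, s] w$ and the Jacobi identity give
\begin{equation}\label{eqn:algebra}
\begin{gathered}
\| [s,s'] \| \leq C \left( |s| \| s' \| + \| s \| |s'| \right), \qquad \nn{\eta^*} = \nn{\eta} \leq C \| \eta \|, \\
\nn{\eta w} \leq C \nn{\eta} \nn{w}, \qquad \nn{[\eta, \eta']} \leq C \nn{\eta} \nn{\eta'}, \\
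\nn{\eta} \leq C \left( |\eta| + \nn{\eta v} \right) \quad \text{if } \eta \in \fp.
\end{gathered}
\end{equation}
Moreover, $\nn{v} \leq \sqrt2$, and $\nn{bw} \leq |b| \nn{w}$ for every endomorphism $b$ commuting with $G$. By the triangle inequality,
\begin{equation}\label{eqn:change}
\big| \| s \|_w - \| s \|_v \big| \leq \nn{w - v}_v \| s \|_v.
\end{equation}
We need three lemmas about these norms.

\begin{lem}\label{lem:weights}
Let $\ft \subset \fp$ be a maximal abelian subspace, and denote by $w = \sum_\alpha w_\alpha$ the decomposition of $w \in V$ into weight vectors. For all $s \in \ft$,
\[ \sum_\alpha |\alpha(s)| |w_\alpha|^2 \leq C \nn{w}^2 |Ms|. \]
\end{lem}

\begin{proof}
All choices of $\ft$ are conjugate under $K$, so we may fix one. First let $w = v$. The numbers $\alpha(s)$ have only finitely many possible sign patterns. Hence there is $s' \in \ft$ with $|s'| \leq C$ and $\alpha(s) \alpha(s') \geq |\alpha(s)|$ for all $\alpha$. Then
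\begin{equation}\label{eqn:weights}
\sum |\alpha(s)| |v_\alpha|^2 \leq \ip{sv}{s'v} = \ip{Ms - s}{s'} \leq C |Ms|.
\end{equation}

Now let $\nn{w} = 1$, and fix a weight $\beta$ and a small constant $c > 0$. If $c|w_\beta| \leq 1$, then $|\beta(s)| |w_\beta|^2 \leq Cc^{-2}|Ms|$. Otherwise set $\Pi = \{ \alpha : |v_\alpha| \geq c |w_\beta| \}$. Suppose that $\beta$ is not in the span of $\Pi$. Then there is $s' \in \ft$ annihilated by $\Pi$ with $\beta(s') = 1$. There are finitely many pairs $(\Pi,\beta)$, so we can take $|s'| \leq C$ with $C$ independent of $c$. It follows that
\[ |w_\beta| \leq |s' w| \leq \| s' \| \leq C (1 + c |w_\beta|) \leq 2Cc |w_\beta|, \]
which is false for small $c$. Thus $\beta$ is in the span of $\Pi$, and $|\beta(s)| \leq C \sum_{\alpha \in \Pi} |\alpha(s)|$. Multiply by $|w_\beta|^2$ and apply \eqref{eqn:weights}.
\end{proof}

Suppose now that $|\mu(v) - \tau| \leq Q$ for some $\tau \in \fz$. For $s,s' \in \fp$ we have $\ip{sv}{s'v} - \ip{s'v}{sv} = \ip{\mu(v) - \tau}{[s,s']}$. Therefore
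\begin{equation}\label{eqn:gram}
\ip{sv}{s'v} = \ip{Ms}{s'} + O(|s||s'|) \qquad \text{for all } s, s' \in \fg.
\end{equation}

\begin{lem}\label{lem:quadratic}
If $|\mu(v) - \tau| \leq Q$, then $\nn{M^{-1} \mu(w)} \leq C \nn{w}^2$ for all $w \in V$, where $C$ depends on $Q$.
\end{lem}

\begin{proof}
Let $\nn{w} = 1$ and $\eta = M^{-1} \mu(w)$. Lemma \ref{lem:weights} for $s = M^{-1} \eta$ gives $|\eta|^2 = \ip{w}{sw} \leq C |\eta|$, so $|\eta| \leq C$.

Put $c_{ab} = \ip{[\eta, e_a]}{e_b}$; these numbers are bounded. It remains to prove that $\lambda_b |c_{ab}| \leq C \lambda_a$, and for this we may assume $\lambda_a \leq \lambda_b$. On the one hand,
\[ \ip{M\eta}{[e_a,e_b]} = \ip{e_a w}{e_b w} - \ip{e_b w}{e_a w} = O(\lambda_a \lambda_b). \]
On the other hand, by \eqref{eqn:gram},
\[ \ip{\eta v}{e_a e_b v} = \ip{\eta e_a v}{e_b v} - \ip{[\eta, e_a] v}{e_b v} = - \lambda_b^2 c_{ab} + O(\lambda_a \lambda_b). \]
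Antisymmetrising in $a,b$ and using \eqref{eqn:gram} once more, we obtain
\[ \lambda_b^2 c_{ab} - \lambda_a^2 c_{ba} = O(\lambda_a \lambda_b). \]
Since $\lambda_a^2 |c_{ba}| \leq C \lambda_a \lambda_b$, the claim follows.
\end{proof}

\begin{lem}\label{lem:ift}
There is $\delta_0 > 0$, depending on $Q$, with the following property. If $|\mu(v) - \tau| \leq Q$, then on the ball $\nn{w - v} < \delta_0$ there is a smooth map $w \mapsto \eta(w) \in \fp$ with $\eta(v) = 0$ and
\[ \mu(e^{\eta(w)} w) = \mu(v) - 2 \eta(w). \]
In the norms $\nn{\cdot}$, each of its derivatives is bounded independently of $v$ and $\tau$.
\end{lem}

\begin{proof}
Consider the map $\fp \times V \to \fp$ given by
\[ (\eta, w) \mapsto M^{-1} \left( \mu(e^\eta w) - \mu(v) + 2 \eta \right). \]
We have $\nn{M^{-1} \eta} \leq C \| M^{-1} \eta \| \leq C |\eta|$. Together with \eqref{eqn:algebra} and Lemma \ref{lem:quadratic}, this bounds each derivative of the map on the unit ball about $(0,v)$, uniformly in the norms $\nn{\cdot}$. At $(0,v)$ the map vanishes and its derivative in $\eta$ is twice the identity. The lemma follows from the implicit function theorem, whose constants depend only on these bounds.
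\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Let $v = \varphi(0)$. Norms without a subscript, as well as $e_a$ and $\lambda_a$, refer to this fixed vector.

\setcounter{step}{0}
\begin{step}[A holomorphic gauge]
Put $A = d + a$ and $B$ in radial gauge. By \eqref{eqn:hypothesis} and \eqref{eqn:change}, the radial derivative of $\log \| s \|_{\varphi(x)}$ is bounded for every $s \neq 0$. Hence the norms defined by $\varphi(x)$ and by $v$ are uniformly equivalent. By \eqref{eqn:algebra} we have $\nn{\xi} \leq C$, and integration along rays gives
\[ \nn{\varphi(x) - v} + \nn{a(x)} \leq C |x|. \]

On a small disc $\DD_\delta$ we look for $\gamma \colon \DD_\delta \to \fg$ with $\del_A = e^\gamma \del e^{-\gamma}$, that is
\[ \del \gamma = - \frac{\ad \gamma}{e^{\ad \gamma} - 1} a^{0,1}. \]
The Cauchy transform on $\DD_\delta$ has norm at most $C\delta$ on continuous functions with values in any complex normed space. By \eqref{eqn:algebra} and the contraction principle, there is a solution with $\nn{\gamma} \leq C \delta^2$. It is smooth in the interior, and the Calder\'on--Zygmund inequality bounds it in $W^{1,p}$ for all $p < \infty$. In the same way $\del_B = b \del b^{-1}$, where $b$ commutes with $G$, is close to the identity, and obeys interior $C^\infty$ bounds.

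Set $w = e^{-\gamma} \varphi$. Then $\nn{w - v} \leq C \delta$ and $b^{-1} w$ is a holomorphic function. By Cauchy's estimates, all derivatives of $w$ are bounded in $\nn{\cdot}$ on $\DD_{\delta/2}$.

We take $\delta$ small in terms of $Q$ and the fixed data. Bounds for derivatives may depend on $\delta$, but constants multiplying a power of $\delta$ do not.
\end{step}

\begin{step}[An approximate solution]
Let $\eta = \eta(w)$ be given by Lemma \ref{lem:ift}, and let $(A_0, \varphi_0)$ be the image of $(d, w)$ under $e^{\eta}$. All derivatives of $\eta$ and $\varphi_0$ are bounded in $\nn{\cdot}$, and $\nn{\eta} + \nn{\varphi_0 - v} \leq C \delta$. Write $e^\gamma e^{-\eta} = u e^s$ with $u$ in $K$ and $s$ in $\fp$. Then $|s| \leq C \delta$ and $s$ is bounded in $W^{1,p}$. After applying $u^{-1}$ we have $(A,\varphi) = e^s (A_0, \varphi_0)$, and the curvature equation becomes
\begin{equation}\label{eqn:kw}
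i \Lambda F_{e^s(A_0)} + \mu(e^s \varphi_0) - \mu(\varphi_0) = \tau - \mu(v) + 2 \eta.
\end{equation}
The right-hand side is bounded in $C^\infty$, and the first term is bounded by $Q$. Therefore
\[ |s \varphi_0|^2 \leq 2 \int_0^1 |e^{ts} s \varphi_0|^2 \, dt = \ip{\mu(e^s \varphi_0) - \mu(\varphi_0)}{s} \leq C \delta, \]
and $\| s \|^2 \leq C \delta$ by \eqref{eqn:change}. Also, \eqref{eqn:curvature} gives $|\Delta s| \leq C(1 + |ds|^2)$. Thus, on a smaller disc, $s$ is bounded in $W^{2,p}$ for all $p$, and hence in $C^1$.
\end{step}

\begin{step}[Higher derivatives]
Write $s = \sum s_a e_a$ and set
\[ y_a = \lambda_a s_a, \qquad f_a = \lambda_a^{-1} e_a \varphi_0, \qquad Y = (ds, y). \]
We know that $Y$ is bounded and that the $f_a$ are bounded in $C^\infty$. We have
\begin{gather*}
\psi := e^s \varphi_0 - \varphi_0 = \sum_b y_b \frac{e^s - 1}{s} f_b, \\
\ip{\mu(e^s \varphi_0) - \mu(\varphi_0)}{e_a} = 2 \lambda_a \re \ip{\psi}{f_a} + \ip{\psi}{e_a \psi}.
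\end{gather*}
Add $2s$ to both sides of \eqref{eqn:kw} and multiply by the conformal factor $h$ of the metric. In Euclidean coordinates the result is
\begin{equation}\label{eqn:system}
- \sum_j \partial_j \left( \Theta(s) \partial_j s \right)_a + \lambda_a \sum_b S_{ab}(x,s) y_b = \mathcal{R}_a(x,s,Y),
\end{equation}
where
\[ S_{ab} = 2h \Big( \lambda_a^{-2} \delta_{ab} + \re \Big\langle \frac{e^s - 1}{s} f_b, f_a \Big\rangle \Big) = 2h \left( \delta_{ab} + O(\delta) \right). \]
In particular, $S$ is uniformly positive. The functions $S$ and $\mathcal{R}$ and their derivatives are bounded on bounded sets, independently of the $\lambda_a$.

Suppose that $Y$ is bounded in $L^\infty \cap W^{k-1,2}$ on some disc, with $k \geq 1$. Then $s$ is bounded in $W^{1,\infty} \cap W^{k,2}$. Let $I$ be a multi-index of length $k$. We use Moser's estimates for compositions and for commutators \cite[Chapter 13, \S 3]{taylor}, the latter being
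\[ \| [\partial^I, f] g \|_{L^2} \leq C \left( \| df \|_{L^\infty} \| g \|_{W^{k-1,2}} + \| f \|_{W^{k,2}} \| g \|_{L^\infty} \right). \]
They bound $\mathcal{R}(x,s,Y)$ in $W^{k-1,2}$, and both $[\partial^I, \Theta] ds$ and $[\partial^I, S] y$ in $L^2$. Apply $\partial^I$ to \eqref{eqn:system}, multiply by $\omega^2 \partial^I s_a$ for a cut-off function $\omega$, sum over $a$, and integrate. We integrate by parts once in the first term and once on the right-hand side. In the second term we use $\lambda_a \partial^I s_a = \partial^I y_a$. This gives
\[ \| \omega \, \partial^I Y \|_{L^2}^2 \leq C \left( 1 + \| \omega \, \partial^I Y \|_{L^2} \right), \]
so $Y$ is bounded in $W^{k,2}$ on a smaller disc.

By induction, all derivatives of $y$ are bounded near the origin. In other words, all derivatives of $s$ are bounded in $\| \cdot \|$, and hence in $\nn{\cdot}$. By \eqref{eqn:algebra}, all derivatives of $(A,\varphi) = e^s e^\eta (d,w)$ are bounded in $\nn{\cdot}$. Finally, $\nn{\varphi - v} \leq C \sqrt{\delta}$ in the present gauge, so \eqref{eqn:change} lets us replace $\nn{\cdot}_v$ by $\nn{\cdot}_\varphi$. \qedhere
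\end{step}
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We first describe how a divergent sequence in $V$ splits into pieces of different sizes. Let $W_j = \bigwedge^j \fg^* \otimes \bigwedge^j V$. Define equivariant polynomial maps $Z_j \colon V \to W_j$ by
\[ Z_j(v)(s_1 \wedge \cdots \wedge s_j) = s_1 v \wedge \cdots \wedge s_j v. \]
Taking the wedge product in both factors, the derivative of $Z_j$ at $v$ in the direction $w$ is $Z_{j-1}(v) \wedge Z_1(w)$. The linear map $Z_1$ is injective, as $V^K = 0$. We write $Z = (Z_1, \ldots, Z_n)$ and $W = W_1 \oplus \cdots \oplus W_n$.

Let $v_i$ be a sequence in $V$. After passing to a subsequence, there are integers $0 = m_0 < m_1 < \cdots < m_r \leq m_{r+1} = n$, with $r \geq 0$, and positive sequences $t_1, \ldots, t_r, t_{r+1} = 1$ such that
\begin{equation}\label{eqn:levels}
t_{k+1} / t_k \to 0, \qquad C^{-1} t_k \leq \lambda_a(v_i) \leq C t_k \quad \text{for } m_{k-1} < a \leq m_k.
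\end{equation}
The dependence of $t_k$ on $i$ is suppressed. For $a$ in the above range write $k(a) = k$, and set $T_j = t_{k(1)} \cdots t_{k(j)}$. Note that $|Z_j(v_i)| \leq C T_j$.

\begin{lem}\label{lem:limit}
Assume \eqref{eqn:levels}, and let $\mu(v_i) = \tau_i - \xi_i$ with $\tau_i \in \fz$ and $\xi_i$ bounded. Suppose that the limits $z_j = \lim Z_j(v_i) / T_j$ exist, and put $z_0 = 1$.
\begin{enumerate}
\item For $0 \leq k \leq r$, the image of $z_{m_k}$ is the top exterior power of an $m_k$--dimensional subspace $U_k \subset V$. The Lie algebra $\fh_k$ of the stabiliser of $(z_1, \ldots, z_{m_k})$ is $*$--invariant and preserves $N_k = (U_k + V^{\fh_k})^\perp$. The map $w \mapsto z_{m_k} \wedge Z_1(w)$ is injective on $N_k$, and $\dim \fh_k = n - m_k$.
\item For $1 \leq k \leq r+1$ and $m = m_{k-1}$, there is a unique $w_k \in N_{k-1}$ with
\[ z_{m+j} = z_m \wedge Z_j(w_k) \qquad \text{for } 1 \leq j \leq m_k - m. \]
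\item For $s \in \fh_{k-1} \cap \fp$ we have $\ip{\mu(w_k)}{s} = \lim t_k^{-2} \ip{\tau_i - \xi_i}{s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $w_k$ is to be determined by the $z_j$, we are free to pass to subsequences. Assume that the eigenvectors $e_a^i$ of $M_{v_i}$ converge to $e_a$ and that $e_a^i v_i / t_{k(a)} \to u_a$. By \eqref{eqn:gram}, each $u_a$ with $a \leq m_r$ is non-zero and orthogonal to all the other $u_b$. For $a_1 < \cdots < a_j$,
\begin{equation}\label{eqn:minors}
z_j(e_{a_1} \wedge \cdots \wedge e_{a_j}) =
\begin{cases}
u_{a_1} \wedge \cdots \wedge u_{a_j} & \text{if } k(a_l) = k(l) \text{ for all } l, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Thus $U_k$ is spanned by the $u_a$ with $a \leq m_k$. For now define $\fh_k$ as the complex span of the $e_a$ with $a > m_k$; we identify it with the stabiliser at the end. Given $s = \sum s_a e_a$, write $s^i = \sum s_a e_a^i$.

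If $s, s' \in \fh_k$, then $\| s^i \|_{v_i}$ and $\| [s^i, s'^i] \|_{v_i}$ are $O(t_{k+1})$ by \eqref{eqn:algebra}. So $\fh_k$ is a $*$--invariant subalgebra. For $j \leq m_k$,
\[ | s^i \cdot Z_j(v_i) | = | Z_{j-1}(v_i) \wedge Z_1(s^i v_i) | \leq C T_{j-1} t_{k+1} = o(T_j). \]
Hence $\fh_k$ annihilates $z_j$, and so preserves $U_k$ and $N_k$. If $w \in N_k$ and $z_{m_k} \wedge Z_1(w) = 0$, then $\fh_k w \subset U_k \cap N_k = 0$, so $w = 0$.

Fix $k \geq 1$ and define a linear map $\ell \colon \fh_{k-1} \to U_{k-1}^\perp$ by $\ell(s) = \lim s^i v_i / t_k$. Then $\ell(e_a) = u_a$ if $k(a) = k$, and $\ell(e_a) = 0$ if $k(a) > k$. We have
\[ s \ell(s') - s' \ell(s) = \lim\, [s^i, s'^i] v_i / t_k. \]
Expand $[s^i, s'^i]$ in the basis $e_a^i$. The coefficients with $a \leq m_{k-1}$ are $O(t_k / t_{k(a)})$, and these terms contribute an element of $U_{k-1}$ to the limit. The remaining terms contribute $\ell([s,s'])$. As $U_{k-1}^\perp$ is invariant,
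\begin{equation}\label{eqn:cocycle}
s \ell(s') - s' \ell(s) = \ell([s,s']).
\end{equation}

Let $s \in \fh_{k-1} \cap \fp$. Write $s^i = \Ad_{g_i} \theta_i$, with $g_i \in K$ and $\theta_i$ in a fixed maximal abelian subspace of $\fp$, and assume $g_i \to g$ and $\theta_i \to \theta$. Let $v_{i,\alpha}$ be the weight components of $g_i^{-1} v_i$. Since $|M_{v_i} s^i| \leq C t_k^2$, Lemma \ref{lem:weights} gives $|\alpha(\theta_i)| |v_{i,\alpha}|^2 \leq C t_k^2$. It follows that
\begin{equation}\label{eqn:components}
(g^{-1} \ell(s))_\alpha = \lim \alpha(\theta_i) v_{i,\alpha} / t_k
\end{equation}
vanishes whenever $\alpha(\theta) = 0$. Thus $\ell(s) \in sV$, and so $\ell$ takes values in $N_{k-1}$.

The Casimir operator $\mathcal{C} = \sum_{a > m_{k-1}} e_a^2$ commutes with $\fh_{k-1}$ and is positive definite on $N_{k-1}$. Set $w_k = \mathcal{C}^{-1} \sum_{a > m_{k-1}} e_a \ell(e_a)$. By \eqref{eqn:cocycle} and the invariance of $\sum e_a \otimes e_a$, for all $s \in \fh_{k-1}$,
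\[ \mathcal{C} s w_k = \sum_{a > m_{k-1}} \left( [s,e_a] \ell(e_a) + e_a \ell([s,e_a]) + e_a^2 \ell(s) \right) = \mathcal{C} \ell(s). \]
So $\ell(s) = s w_k$, and (2) follows from \eqref{eqn:minors}. By \eqref{eqn:components}, $(g^{-1} w_k)_\alpha = \lim v_{i,\alpha} / t_k$ whenever $\alpha(\theta) \neq 0$. Therefore
\[ \ip{\mu(w_k)}{s} = \lim t_k^{-2} \sum_\alpha \alpha(\theta) |v_{i,\alpha}|^2 = \lim t_k^{-2} \ip{\tau_i - \xi_i}{\Ad_{g_i} \theta}. \]
This is (3), because $\tau_i$ is central, and $\Ad_{g_i} \theta$ is conjugate to $s$ and converges to it.

Finally, let $1 \leq k \leq r$ and suppose that $s$ annihilates $z_1, \ldots, z_{m_k}$. By induction $s \in \fh_{k-1}$. Then $z_{m_{k-1}} \wedge Z_1(s w_k) = 0$, so $\ell(s) = s w_k = 0$ and $s \in \fh_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Constants may depend on $\tau$, $R$, and the fixed geometric data, but not on $\epsilon$, $\tau'$, or the solution.

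\setcounter{step}{0}
\begin{step}[Global bounds]
Evaluating the $G$--invariant polynomials of degree $d \geq 1$ on $\varphi$ gives a holomorphic section $f$ of a vector bundle built from the $E_j$ alone, and $|f| \leq C |\varphi|^d$. The holomorphic sections of this bundle form a fixed finite-dimensional space. Hence $\sup |f|^{2/d} \leq C \int |f|^{2/d} \leq C$, and \eqref{eqn:proper} gives $|\varphi|^2 \leq C(1 + |\mu(\varphi)|)$. At a maximum of $|\varphi|$, formula \eqref{eqn:weitzenbock} yields
\[ \ip{\mu(\varphi) - \tau'}{\mu(\varphi)} \leq C \epsilon^2 |\varphi|^2 \leq C (1 + |\mu(\varphi)|). \]
So $\mu(\varphi)$ is bounded at that point, and therefore so is $\varphi$. Next integrate \eqref{eqn:weitzenbock}, noting that the central part of $\xi$ has integral determined by $P$. We arrive at
\begin{equation}\label{eqn:global}
\| \varphi \|_{L^\infty} \leq C, \qquad \epsilon^2 \int_\Sigma |\xi|^2 \leq C.
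\end{equation}
\end{step}

\begin{step}[The singular set]
Choose finitely many generators $q_l$ of $\C[W]^{G'}$ which are semi-invariant and homogeneous in each summand $W_j$. Choose also finitely many meromorphic frames of the holomorphic bundles $(E_1, \ldots, E_J)$, so that near every point of $\Sigma$ one of them is a holomorphic frame. In the frame labelled $\nu$, the section $\varphi$ becomes a meromorphic section $\varphi^\nu$ of $P \times_K V$.

Each $q_l(Z(\varphi^\nu))$ is a meromorphic section of a line bundle of fixed degree, with poles bounded by a fixed divisor. Unless it vanishes identically, it has a bounded number of zeroes and poles, counted with multiplicity. Let $D$ consist of all these zeroes and poles and one further point. Its cardinality is at most a constant $n_0$. Write $d(x) = \dist(x,D)$.

Fix $\nu$ and let $f$ be a Laurent monomial of total weight zero in the non-zero sections $q_l(Z(\varphi^\nu))$. Then $f$ is a meromorphic function of bounded degree, with zeroes and poles in $D$. Representing $\log |f|$ by the Green function of $\Sigma$, we get
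\begin{equation}\label{eqn:harnack}
\big| \nabla \log |f| \big| \leq C / d(x),
\end{equation}
where $C$ depends on the exponents of the monomial.
\end{step}

\begin{step}[Rescaling]
Given $\rho > 0$, multiply the metric by $\rho^{-2}$ and $\varphi$ by $t = \rho / \epsilon$. The result solves \eqref{eqn:vortex} with parameters $1$ and $t^2 \tau'$. For this solution, the left-hand side of \eqref{eqn:hypothesis} at $x$ is
\[ \mathcal{E}(x,\rho) = \rho^2 |\xi| + \rho^2 \nn{t \xi \varphi}_{t\varphi} + \rho \nn{t \nabla \varphi}_{t \varphi}. \]
This function is continuous and tends to zero uniformly as $\rho \to 0$. For $c \geq 1$ it satisfies $\mathcal{E}(x,\rho) \leq \mathcal{E}(x,c\rho) \leq c^3 \mathcal{E}(x,\rho)$. Let $\rho(x)$ be the largest $\rho \leq 1$ with $\mathcal{E}(x,\rho) \leq 1$. We claim that
\begin{equation}\label{eqn:claim}
d(x) \leq C \rho(x).
\end{equation}
Granting this, apply Proposition \ref{prop:bounds} on a disc about $x$ whose radius is a small multiple of $d(x)$. This gives the curvature bounds in \eqref{eqn:estimate}. The bounds for $\varphi$ then follow from \eqref{eqn:global} and interior estimates for $\del_{A \otimes B}$ on the same disc.

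Suppose that \eqref{eqn:claim} fails along a sequence of solutions. For the $i$-th solution choose $x_i$ at which $d / \rho$ is at least half of its supremum. Put $\rho_i = \rho(x_i)$ and $d_i = d(x_i)$. Then $\rho_i / d_i \to 0$, so $\rho_i \to 0$ and $\mathcal{E}(x_i, \rho_i) = 1$. On the ball of radius $d_i/2$ about $x_i$ we have $\rho(x) \geq \rho_i / 4$, and hence $\mathcal{E}(x, \rho_i) \leq 64$.

Assume that $x_i$ converges, and rescale by $\rho_i$ in a holomorphic coordinate centred at $x_i$. From now on $(A_i, \varphi_i)$ denotes the rescaled solution, in radial gauge. It is defined on discs exhausting $\C$, on which the metrics converge to the Euclidean one and $B$ to the product connection. Setting $t_0 = \rho_i / \epsilon_i$, we have
\begin{equation}\label{eqn:rescaled}
\begin{gathered}
\xi_i + \mu(\varphi_i) = \tau_i, \qquad \tau_i = t_0^2 \tau + O(\rho_i^2) \in \fz, \\
|\varphi_i| \leq C t_0, \qquad \int |\xi_i|^2 \leq C t_0^2.
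\end{gathered}
\end{equation}
Moreover, \eqref{eqn:hypothesis} holds with $Q = 64$, and
\begin{equation}\label{eqn:normalisation}
|\xi_i| + \nn{\xi_i \varphi_i}_{\varphi_i} + \nn{\nabla \varphi_i}_{\varphi_i} = 1 \qquad \text{at the origin.}
\end{equation}
\end{step}

\begin{step}[The limiting configuration]
We pass to subsequences without comment. Proposition \ref{prop:bounds} bounds all covariant derivatives of $\xi_i$. So $A_i \to A$ in $C^\infty_{\loc}(\C)$, and $\xi = i \Lambda F_A$ and $\nabla \xi$ are bounded on $\C$.

As in the first step of the proof of that proposition, the norms defined by $\varphi_i(x)$ and $\varphi_i(0)$ are equivalent, uniformly in $i$ and locally uniformly in $x$. By the min-max principle, we can arrange that \eqref{eqn:levels} holds for $v_i = \varphi_i(x)$ with $m_k$ and $t_k$ independent of $x$. The holomorphic sections $Z_j(\varphi_i)/T_j$ are then locally bounded, and so converge in $C^\infty_{\loc}$ to holomorphic sections $z_j$.

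We claim that $z = (z_1, \ldots, z_n)$ is rigid. Choose a frame $\nu$ which is holomorphic near $\lim x_i$. Then $\varphi_i^\nu = b_i \varphi_i$, where $b_i$ converges to a constant automorphism $b$ of $V$ commuting with $G$. It suffices to show that $bz$ is rigid. By homogeneity, $q_l(bz)$ is a limit of constant multiples of $q_l(Z(\varphi_i^\nu))$. The rescaled sets $D$ leave every compact set, so by Hurwitz's theorem $q_l(bz)$ vanishes either identically or nowhere. By \eqref{eqn:harnack} and $\rho_i / d_i \to 0$, every Laurent monomial of weight zero in the nowhere vanishing $q_l(bz)$ is constant. Every semi-invariant is a linear combination of monomials in the $q_l$ of the same weight, so the claim follows.

Lemma \ref{lem:limit}, applied at each point, provides $w_1(x), \ldots, w_{r+1}(x)$. Put $\kappa_k = \lim t_k^{-2}$. Thus $\kappa_k = 0$ for $k \leq r$, and $\kappa_{r+1} = 1$.
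\end{step}

\begin{step}[The limit is flat]
We prove the following by induction on $k = 1, \ldots, r+1$.
\begin{itemize}
\item[(a)] The sections $z_1, \ldots, z_{m_k}$ are parallel, hence constant in the radial gauge, and $\kappa_k \xi = 0$.
\item[(b)] If $k \leq r$, then there is a semi-invariant $p$ on $W_1$ with $p(z_1) \neq 0$ such that the $G$--orbit of $(z_1, \ldots, z_{m_k})$ is closed in $\{ p \neq 0 \}$.
\end{itemize}

Let $k = 1$. We have $z_1 = Z_1(w_1)$, and $Z_1$ has an equivariant left inverse. So $w_1$ is holomorphic and rigid. By Lemma \ref{lem:limit}(3),
\[ \kappa_1 \xi + \mu(w_1) = \hat\tau, \qquad \hat\tau = \lim\, (t_0 / t_1)^2 \tau. \]
If $\kappa_1 = 1$ and $\hat\tau \neq 0$, then $t_0$ is bounded. In that case $\xi \in L^2(\C)$ by \eqref{eqn:rescaled}, and since $\nabla \xi$ is bounded, $\xi \to 0$ at infinity. Thus Lemma \ref{lem:liouville} applies in all cases and gives (a). Statement (b) follows from Lemma \ref{lem:kn}, because $(Z_1, \ldots, Z_{m_1})$ is an equivariant closed embedding of $V$.

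Let $k \geq 2$. Put $m = m_{k-1}$ and $z' = (z_1, \ldots, z_m)$. Let $\tilde H \subset G$ be the stabiliser of the constant vector $z'$, and $H$ its identity component. Since $\fh_{k-1}$ is $*$--invariant, $H$ is the complexification of a compact connected subgroup of $K$. As $z'$ is parallel, $A$ is a connection for this subgroup. If $m = n$, the subgroup is trivial and there is nothing to prove. Otherwise $w \mapsto z_m \wedge Z_1(w)$ is a constant $H$--equivariant embedding of $N_{k-1}$ in $W_{m+1}$, so $w_k$ is holomorphic.

We have $t_1 \leq C t_0$ by \eqref{eqn:rescaled}, so $t_0 / t_k \to \infty$. The finiteness of the limit in Lemma \ref{lem:limit}(3) therefore forces $\tau \perp \fh_{k-1}$. Denoting by $\mu_H$ the moment map of the subgroup, we obtain
\[ \kappa_k \xi + \mu_H(w_k) = 0. \]

Next we show that the $H$--invariants of $w_k$ are constant. An $\tilde H$--invariant polynomial $f$ on $W_{m+1}$ defines a $G$--invariant regular function $(gz', y) \mapsto f(g^{-1} y)$ on $Gz' \times W_{m+1}$. By (b) for $k-1$, this is a closed subvariety of $(W_1 \oplus \cdots \oplus W_{m+1})_p$, and the function extends by (G1). Rigidity of $z$ shows that $f(z_{m+1})$ is constant. Since $\tilde H / H$ is finite, every $H$--invariant polynomial is integral over the $\tilde H$--invariant ones. It therefore takes finitely many values along $z_{m+1}$ and is constant as well. By (G1) for $H$, the same holds for $w_k$.

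Lemma \ref{lem:liouville} for the subgroup now gives $\nabla w_k = 0$ and $\kappa_k \xi = 0$. This proves (a). If $k \leq r$, then $\mu_H(w_k) = 0$, so $H w_k$ is closed by (G3). By Lemma \ref{lem:limit}, $z'' = (z_{m+1}, \ldots, z_{m_k})$ is the image of $w_k$ under an $H$--equivariant closed embedding. Hence $Hz''$ and $\tilde H z''$ are closed. It follows that $G(z',z'')$ is closed in $Gz' \times W_{m+1} \times \cdots \times W_{m_k}$, which proves (b).

Taking $k = r+1$, we conclude that $\xi = 0$ and that all $z_j$ are parallel.
\end{step}

\begin{step}[The contradiction]
We already know that $\xi_i(0) \to 0$. We show that the other two terms in \eqref{eqn:normalisation} also tend to zero.

Fix $x \in \C$. Let $\nabla'$ be the covariant derivative along the $(1,0)$ coordinate vector field, and put $v_i = \varphi_i(x)$ and $\psi_i = \nabla' \varphi_i(x)$. We use the notation of the proof of Lemma \ref{lem:limit}. The vectors $e_a^i \psi_i / t_{k(a)}$ are bounded by \eqref{eqn:hypothesis}. Starting from any subsequence, we may assume that they converge to vectors $u_a'$.

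Suppose that $u_b' = 0$ for all $b \leq m = m_{k-1}$, and let $k(a) = k$. Evaluate $\nabla' Z_{m+1}(\varphi_i) / T_{m+1}$ on $e_1^i \wedge \cdots \wedge e_m^i \wedge e_a^i$. Since $\nabla z_{m+1} = 0$, in the limit we get $u_1 \wedge \cdots \wedge u_m \wedge u_a' = 0$. So $u_a' \in U_{k-1}$. On the other hand, differentiating the curvature equation gives
\[ \ip{e_a^i \psi_i}{e_b^i v_i} - \ip{e_b^i \psi_i}{e_a^i v_i} = \ip{\psi_i}{[e_a^i, e_b^i] v_i} = - \ip{\nabla' \xi_i}{[e_a^i, e_b^i]} = O(1). \]
For $b \leq m$, divide by $t_k t_{k(b)}$, which tends to infinity. We find $\ip{u_a'}{u_b} = \ip{u_b'}{u_a} = 0$. Hence $u_a' = 0$, and by induction on $k$ this holds for all $a$. As $\varphi_i$ is holomorphic, we have proved that $\nn{\nabla \varphi_i}_{\varphi_i} \to 0$ at every point.

Now use the norm defined by $\varphi_i(0)$. By Proposition \ref{prop:bounds}, $\nn{\nabla^3 \varphi_i}$ is bounded near the origin. Taylor's formula along rays of length $h$ gives $\limsup_i \nn{\nabla^2 \varphi_i(0)} \leq Ch$ for all small $h>0$, so $\nn{\nabla^2 \varphi_i(0)} \to 0$. The skew part of $\nabla^2 \varphi_i$ is $(F_{A_i} + F_B) \varphi_i$. The rescaled curvature $F_B$ tends to zero and commutes with $G$. Therefore $\nn{\xi_i \varphi_i} \to 0$ at the origin. This contradicts \eqref{eqn:normalisation} and proves \eqref{eqn:claim}. \qedhere
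\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D_i$ be the sets given by Theorem \ref{thm:estimate}. A subsequence converges in the Hausdorff distance to a set $D$ of at most $n_0$ points. On each compact subset of $\Sigma \setminus D$, every covariant derivative of $F_{A_i}$ and $\varphi_i$ is bounded for large $i$. So a subsequence converges smoothly in local radial gauges. The patching argument of \cite[\S 4.4.2]{dk} turns these into gauge transformations over $\Sigma \setminus D$. Finally, $\mu(\varphi_i) - \tau = -\epsilon_i^2 i \Lambda F_{A_i}$ tends to zero in $C^\infty_{\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Set $\epsilon = 1 / \max\{ 1, \| \varphi \|_{L^2} \}$. Then $(A, \epsilon \varphi)$ solves \eqref{eqn:vortex} with parameters $\epsilon$ and $\epsilon^2 \tau$. Apply Theorem \ref{thm:estimate} with $0$ in place of $\tau$, with $\tau' = \epsilon^2 \tau$, and with $R = 1 + |\tau|$. Convergence follows as in the previous proof. The $L^2$ norm passes to the limit by \eqref{eqn:global} and dominated convergence.
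\end{proof}

\begin{rem}
For $K = \U(1)$ the gauge transformations in Theorem \ref{thm:main} can be chosen on all of $\Sigma$, as in \cite{doan}. If the limit $\varphi$ is non-zero, apply the argument principle to a component of $\varphi_i^\nu$ with non-zero limit. It has boundedly many zeroes and poles, so the gauge transformations have bounded winding numbers about the points of $D$. Pass to a subsequence along which these numbers are constant, and divide by the first transformation. The resulting maps extend over $D$ after being modified on shrinking discs. If $\varphi = 0$, then $\tau = 0$, and we first divide $\varphi_i$ and $\epsilon_i$ by $\max\{ \epsilon_i, \| \varphi_i \|_{L^2} \}$. Along a subsequence, either we are in the previous case, or the curvature is bounded on $\Sigma$ by \eqref{eqn:global} and standard elliptic theory applies.
\end{rem}

\end{document}
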